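\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title{A Hurwitz theorem for $4$-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Hurwitz's finiteness theorem for smooth $4$-manifolds with boundary. Cut a closed $4$-manifold with $b_1=0$ and a non-zero Seiberg--Witten invariant along a rational homology sphere into two pieces with $b_+>0$. We show that the finite groups of diffeomorphisms of a piece have bounded order, unless its boundary is a Seifert manifold of positive Euler number. Every such Seifert manifold which is not an $L$-space gives a genuine exception. The proof identifies the circle-equivariant Seiberg--Witten--Floer cohomology of a suitably oriented Seifert manifold with an ideal in $\Z[U,S]$. It follows that a symmetry of one piece forces divisibility of the Seiberg--Witten invariants of the whole manifold. We give applications to symplectic fillings and to Milnor fibres, including a sharp bound on the prime orders of diffeomorphisms of Brieskorn Milnor fibres.
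\end{abstract}


\maketitle

\section{Introduction}

In this paper we study the orders of finite groups acting smoothly on a $4$-manifold with boundary. By a theorem of Hurwitz, the finite groups acting on a closed surface of genus at least two have bounded order. The same holds for closed oriented $3$-manifolds with no circle action \cite{koj}. Chen \cite{chen} raised the corresponding question in dimension four and studied it for holomorphic and symplectic actions.

For a $4$-manifold $W$ with boundary $Y$, this is an extension problem: if the circle acts on $Y$, which of its finite subgroups extend over $W$? Baraglia and Hekmati \cite{bh} introduced equivariant Seiberg--Witten--Floer cohomology and used it to obstruct such extensions. Their obstruction is an equivariant Fr\o yshov inequality, and it requires the Euler class of the representation $H^+(W)$ to be non-zero. However, a diffeomorphism of large prime order acts trivially on cohomology, so this Euler class vanishes as soon as $b_+(W)>0$. We show that in this case the equivariant theory gives a different obstruction, which takes the form of a congruence.

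\subsection{Main results}

All manifolds are smooth, compact, connected and oriented. Cohomology has integer coefficients unless we say otherwise.

\begin{definition}
A {\em splitting} is a decomposition $X = W \cup_Y W'$ of a closed $4$-manifold with $b_1(X)=0$, where $Y = \partial W$ is a rational homology $3$-sphere, $b_+(W)>0$ and $b_+(W')>0$. We call $W$ {\em essential} if it occurs in a splitting such that $SW(X,\s) \neq 0$ for some spin$^c$-structure $\s$.
\end{definition}

For example, a weak symplectic filling of a rational homology sphere is essential if it has $b_1=0$ and $b_+>0$ (Lemma \ref{lem:filling}). An $L$-space bounds no essential $4$-manifold.

By a {\em Seifert manifold} we mean a rational homology $3$-sphere $Y$ with an effective action of the circle that has no fixed points. We denote this circle by $\T$. The Euler number $e(Y)$ is non-zero, and we call $Y$ {\em positive} or {\em negative} according to its sign. The negative ones are the links of weighted homogeneous surface singularities.

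\begin{theorem}[Hurwitz bound]\label{thm:hurwitz}
Let $Y$ be a rational homology $3$-sphere.
\begin{itemize}
\item[(1)] If $Y$ is not a positive Seifert manifold, then for every essential $W$ with $\partial W = Y$, the finite subgroups of $\Diff(W)$ have bounded order.
\item[(2)] If $Y$ is a positive Seifert manifold and is not an $L$-space, then $Y$ bounds an essential $W$ which has an effective circle action.
\end{itemize}
In particular, in any splitting of a $4$-manifold with a non-zero Seiberg--Witten invariant, the finite groups of diffeomorphisms of at least one of the two pieces have bounded order.
\end{theorem}

The groups in (1) are arbitrary. They need not preserve any geometric structure, and nothing is assumed about their fixed sets or their action on cohomology.

{\bf Divisibility.} The main step is the following theorem. We stress that the group acts only on $W$, while the conclusion concerns $X$.

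\begin{theorem}\label{thm:div}
For each negative Seifert manifold $Y$ there is a positive integer $c(Y)$ with the following property. Let $X = W \cup_Y W'$ be a splitting and $\s$ a spin$^c$-structure on $X$. Suppose that the action of $G = \Z_n \subset \T$ on $Y$ extends smoothly over $W$. Suppose that $G$ preserves $\s|_W$ and the orientation of $H^+(W)$, and that $H^+(W)^G \neq 0$. Then
\[
c(Y)\, SW(X,\s) = 0 \; ({\rm mod} \; n).
\]
\end{theorem}

{\bf Module structure.} Theorem \ref{thm:div} comes from a description of the equivariant Floer cohomology for all subgroups of $\T$ at once. Let $U$ and $S$ have degree $2$. We call a homogeneous element of $\Z[U,S]$ {\em monic} if it equals a power of $U$ modulo $S$.

\begin{theorem}\label{thm:ideal}
Let $Y$ be a negative Seifert manifold and $\s$ a spin$^c$-structure. There is a homogeneous ideal $\J \subseteq \Z[U,S]$ such that, up to a degree shift,
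\[
HSW^*_{\T}(\overline{Y},\s) \cong \J, \qquad HSW^*_{\Z_n}(\overline{Y},\s) \cong \J/nS\J \; \text{ for all } n \ge 1.
\]
The ideal $\J$ contains a monic element and an element $cS^k$ with $c \ge 1$, $k \ge 0$.
\end{theorem}

The constant $c(Y)$ is the least $c$ for which this holds in every spin$^c$-structure.

\subsection{Applications}

The following consequences are proved in Section \ref{sec:caa}.

\subsubsection{Symplectic fillings {\em (Section \ref{sec:fillings})}} Theorem \ref{thm:hurwitz} applies to fillings of any contact structure on a singularity link.

\begin{corollary}\label{cor:fillings}
Let $Y$ be a rational homology sphere which is the link of a normal surface singularity. Let $W$ be a weak symplectic filling of some contact structure on $Y$, with $b_1(W)=0$ and $b_+(W)>0$. Then the finite subgroups of $\Diff(W)$ have bounded order. If the singularity is not rational, this applies to the Milnor fibre of every smoothing.
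\end{corollary}

The conclusion depends on the smooth structure, since such a $W$ can be homeomorphic to a manifold with a circle action (Example \ref{ex:top}).

\subsubsection{Brieskorn Milnor fibres {\em (Sections \ref{sec:brie} and \ref{sec:milnor})}} Let $a_1,a_2,a_3 \ge 2$ be pairwise coprime, with $\{a_1,a_2,a_3\} \neq \{2,3,5\}$. Let $M(a_1,a_2,a_3)$ be the Milnor fibre of $x^{a_1}+y^{a_2}+z^{a_3}$. Its boundary is $\Sigma(a_1,a_2,a_3)$ and its second Betti number is $\mu = (a_1-1)(a_2-1)(a_3-1)$. Set
\[
N = a_1a_2a_3 - a_1a_2 - a_2a_3 - a_3a_1.
\]
Let $\Gamma$ be the set of integers in $[0,N]$ which are non-negative integer combinations of $a_1a_2$, $a_2a_3$, $a_3a_1$, and put
\[
\Delta = \prod_{k,l \in \Gamma} |N-k-l|.
\]
Lastly, let $m(\mu)$ be the largest $m$ with $\varphi(m) \le \mu$, where $\varphi$ is Euler's function.

\begin{theorem}\label{thm:milnor}
With this notation, the following hold.
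\begin{itemize}
\item[(1)] $\Delta$ is non-zero and $c(\Sigma(a_1,a_2,a_3))$ divides $\Delta$.
\item[(2)] A finite group of diffeomorphisms of $M(a_1,a_2,a_3)$ has order at most $4\Delta\, m(\mu)$.
\item[(3)] If $M(a_1,a_2,a_3)$ has a diffeomorphism of prime order $p$, then $p \le \mu - 1$. Equality is attained for infinitely many triples.
\end{itemize}
\end{theorem}

The excluded triple is a true exception, because $M(2,3,5)$ is the $E_8$ plumbing and has a circle action.

\begin{example}\label{ex:237}
$M(2,3,7)$ has a diffeomorphism of prime order $p$ if and only if $p \in \{2,3,5,7,11\}$.
\end{example}

\subsection{Comparison with other works}

For contractible and definite fillings of Brieskorn spheres, non-extension theorems were proved in \cite{ah,bh,bh2}. Kang--Park--Taniguchi \cite{kpt} developed versions for homotopy coherent actions.

The closest work on indefinite fillings is that of Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz \cite{klmm}. They show that the boundary Dehn twist has infinite order on an indefinite symplectic filling of the canonical contact structure of a negative Seifert manifold. Their proof uses a $\Z_p$-equivariant contact invariant, and for those fillings the exclusion of large primes should be regarded as implicit in their work. Our argument uses no contact structure, so it applies to every essential $W$. It also works over $\Z$, which is what controls high powers of small primes and hence all finite groups.

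We use two ideas from earlier work. The identification of fixed sets in the Conley index with Conley indices of quotients is due to Lidman--Manolescu \cite{lima2}. The use of the $L$-spaces $Y/\Z_p$, for $p$ large, goes back to \cite{bh2}. For actions on closed $4$-manifolds, mod $p$ vanishing theorems can be found in \cite{fang,bar} and a vanishing theorem for circle actions in \cite{bal}.

Our results do not answer Chen's question for closed $4$-manifolds, since the hypothesis $b_+(W')>0$ prevents us from taking $W'$ to be a ball. Nor do we decide whether an essential $W$ with positive Seifert boundary and $b_+(W) \ge 2$ satisfies a Hurwitz bound. The examples in Theorem \ref{thm:hurwitz} (2) have $b_+=1$.

\subsection{Structure of the paper}

In Section \ref{sec:circle} we study the circle-equivariant Floer cohomology of Seifert manifolds and prove Theorem \ref{thm:ideal}. Section \ref{sec:cobord} concerns relative invariants and contains the proof of Theorem \ref{thm:div}. In Section \ref{sec:finite} we pass to arbitrary finite groups and prove Theorem \ref{thm:hurwitz}. Section \ref{sec:caa} contains the computation for Brieskorn spheres and the applications.

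\section{Circle-equivariant Seiberg--Witten--Floer cohomology}\label{sec:circle}

Throughout this section $Y$ is a negative Seifert manifold and $\s$ is a spin$^c$-structure on $Y$.

\subsection{Seifert manifolds}

The orbit space $Y/\T$ is a sphere with cone points of orders $a_1, \dots , a_r$, and
\[
e(Y) = -b + \sum_{i=1}^r \frac{b_i}{a_i}, \qquad 0 < b_i < a_i.
\]
The manifold $Y$ bounds a negative definite star-shaped plumbing, whose central vertex has weight $-b$ and whose other vertices have weight at most $-2$ \cite{orl,neu}. In the terminology of \cite{os}, only the central vertex can be bad, and it is not bad if $b \ge r$.

\begin{lemma}\label{lem:seif}
We have the following.
\begin{itemize}
\item[(1)] $HSW^*(\overline{Y},\s)$ is a free abelian group, concentrated in degrees which lie in a single coset of $2\Z$.
\item[(2)] For all sufficiently large primes $p$, the group $\Z_p \subset \T$ acts freely on $Y$ and $Y/\Z_p$ is an $L$-space.
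\end{itemize}
\end{lemma}
\begin{proof}
By \cite{lima,klt}, $HSW^*(\overline{Y},\s)$ is isomorphic to the plus version of the Heegaard Floer cohomology of $\overline{Y}$. For a negative definite plumbing with at most one bad vertex, $HF^+(\overline{Y},\s)$ is torsion-free and is supported in one parity \cite[Theorem 1.2, Corollary 1.4]{os}. This gives (1).

If $p$ divides none of the $a_i$, then $\Z_p$ acts freely. The quotient is a Seifert manifold over the same orbifold, with Euler number $p\, e(Y)$. If $p |e(Y)| \ge r$, its plumbing has no bad vertices, so it is an $L$-space \cite{os}.
\end{proof}

\subsection{The Conley index}

Choose a $\T$-invariant metric on $Y$ and a reference spin$^c$-connection with flat determinant. As in \cite[\S 3.2]{bh}, the lifts of elements of $\T$ to the spinor bundle which preserve this connection form an extension
\[
1 \to S^1 \to T \to \T \to 1,
\]
where $S^1$ is the group of constant gauge transformations. The group $T$ is a $2$-torus, and we fix a splitting $T = S^1 \times \T$. Then $H^*_T = \Z[U,S]$, where $U$ and $S$ are the Euler classes of the standard characters of the two factors.

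All representations that we meet have the form $E = E^{S^1} \oplus E_{\C}$, with $S^1$ acting on $E_{\C}$ by scalar multiplication. The Euler class $e(E_{\C})$ is a product of terms $U + jS$, so it is monic.

Let $I$ be the Conley index of a finite dimensional approximation of the Seiberg--Witten flow of $(\overline{Y},\s)$, taken on a sum of eigenspaces $V^\nu_\lambda$ with $\nu$ and $-\lambda$ large \cite{man}, \cite[\S 2]{bh}. Note the reversed orientation. The flow is $T$-equivariant, so $I$ has the homotopy type of a finite pointed $T$-CW complex. The fixed set $I^{S^1}$ is $T$-homotopy equivalent to $V^+$ for a real representation $V$ of $\T$, and $S^1$ acts freely on $I - I^{S^1}$.

For a closed subgroup $G \subseteq \T$, let $HSW^*_G(\overline{Y},\s)$ be $\widetilde{H}^*_{S^1 \times G}(I)$, with the degree shift of \cite{bh}. For finite $G$ this is the theory of \cite{bh} with integer coefficients. These coefficients are allowed here because every representation of $T$ is orientable. We abbreviate
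\[
\HH = HSW^*_{\T}(\overline{Y},\s).
\]
The inclusion $\iota \colon I^{S^1} \to I$ induces
\[
\iota^* \colon \HH \to \widetilde{H}^*_T(I^{S^1}) = \Z[U,S]\tau,
\]
where $\tau$ is the Thom class of $V$.

\begin{proposition}\label{prop:free}
$\HH$ is a free $\Z[S]$-module. For each $n \ge 1$, restriction induces isomorphisms
\[
HSW^*_{\Z_n}(\overline{Y},\s) \cong \HH/nS\HH, \qquad \widetilde{H}^*_{S^1 \times \Z_n}(I^{S^1}) \cong \big( \Z[U,S]/(nS) \big) \tau.
\]
\end{proposition}
\begin{proof}
The Leray--Serre spectral sequence over $B\T$ has second page $\Z[S] \otimes HSW^*(\overline{Y},\s)$. By Lemma \ref{lem:seif} (1) it degenerates for reasons of parity, and $\HH$ is free over $\Z[S]$. The Borel construction for $S^1 \times \Z_n$ is a circle bundle over the one for $T$, with Euler class $nS$. Multiplication by $nS$ is injective on $\HH$ and on $\Z[U,S]\tau$, so the Gysin sequence gives both isomorphisms.
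\end{proof}

\subsection{Fixed points}

For $j \in \Z$, let $C_j = \{ (t^j,t) \; | \; t \in \T \} \subset T$. These are the subgroups which project isomorphically to $\T$. Their fixed sets in $I$ may contain irreducible configurations. We control them by comparison with finite quotients of $Y$.

\begin{lemma}\label{lem:fixed}
For every $j$, the generator of $H^2_{S^1}$ acts injectively on $\widetilde{H}^*_{S^1}(I^{C_j} ; \Q)$.
\end{lemma}
\begin{proof}
Choose a prime $p$ which satisfies Lemma \ref{lem:seif} (2) and divides no non-zero weight of $C_j$ on $V^\nu_\lambda$. Let $K \subset C_j$ be the subgroup of order $p$. Then $K$ and $C_j$ fix the same subspace of $V^\nu_\lambda$, so $I^{C_j} = I^K$.

Dividing the spinor bundle by $K$ gives a spin$^c$-structure $\s'$ on $\overline{Y}/\Z_p$. Pullback identifies the Coulomb slice and the flow of the quotient with the $K$-fixed part of those of $\overline{Y}$. The a priori estimates for $\overline{Y}$ hold in particular on this fixed part. Hence $\lambda$ and $\nu$ are in the stable range for the quotient, whatever the value of $p$. Fixed sets of an invariant index pair form an index pair, so $I^K$ is a Conley index for $(\overline{Y}/\Z_p , \s')$; see \cite{lima2}. As this manifold is an $L$-space, the lemma follows.
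\end{proof}

\begin{proposition}\label{prop:inj}
The map $\iota^* \colon \HH \to \Z[U,S]\tau$ is injective.
\end{proposition}
\begin{proof}
Since $\HH$ is free over $\Z[S]$, it suffices to prove this with rational coefficients and with $S$ inverted. We use rational coefficients for the rest of the proof. By the long exact sequence of the pair, we must show that the coboundary
\[
\partial \colon S^{-1}\widetilde{H}^*_T(I^{S^1}) \to S^{-1}H^{*+1}_T(I , I^{S^1})
\]
is surjective.

If the stabiliser $T_x$ of $x \in I$ has finite image in $\T$, then $S$ restricts to zero in $H^*(BT_x ; \Q)$. Otherwise $T_x$ surjects to $\T$. In that case either $x \in I^{S^1}$ and $T_x = T$, or $T_x \cap S^1$ is trivial and $T_x = C_j$ for a unique $j$. Only finitely many $j$ occur. The localisation theorem \cite[III.3]{die} therefore identifies $\partial$ with
\[
(\partial_j)_j \colon S^{-1}\widetilde{H}^*_T(I^T) \to \bigoplus_j S^{-1}H^{*+1}_T(I^{C_j} , I^T).
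\]

We have $T = S^1 \times C_j$, and $C_j$ acts trivially on $I^{C_j}$. So the $T$-equivariant long exact sequence of $(I^{C_j},I^T)$ is obtained from the $S^1$-equivariant one by tensoring with $\Q[S]$. Under this identification the generator of $H^2_{S^1}$ acts as $U - jS$. It acts nilpotently on $H^*_{S^1}(I^{C_j},I^T)$, because $S^1$ acts freely on $I^{C_j} - I^T$. By Lemma \ref{lem:fixed}, the map from this group to $\widetilde{H}^*_{S^1}(I^{C_j})$ is zero. Hence each $\partial_j$ is surjective.

The $j$-th summand is annihilated by a power of $U-jS$. These elements generate pairwise comaximal ideals of $\Q[U,S,S^{-1}]$. By the Chinese remainder theorem, a submodule which surjects to every summand is the whole direct sum. Thus $\partial$ is surjective.
\end{proof}

\subsection{The ideal $\J$}\label{sec:ideal}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Write $\iota^*(\HH) = J\tau$, where $J \subseteq \Z[U,S]$ is a homogeneous ideal. A point of $I - I^{S^1}$ has a non-zero spinor component, which is fixed by its stabiliser. So the Euler class of the spinor part of $V^\nu_\lambda$ restricts to zero on each such stabiliser. By the localisation theorem, $J$ contains a power of this class. Thus $J$ contains a monic element.

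Let $f$ be the greatest common divisor of the elements of $J$. It divides a monic element, so we may take it to be monic. Define $\J$ by $J = f\J$. Then $\J$ also contains a monic element. The isomorphisms in the theorem follow from Propositions \ref{prop:free} and \ref{prop:inj}.

The homogeneous elements of $\J$ have no common factor. By Gauss' lemma, they still have no common factor in $\Q[U]$ after setting $S=1$, so they generate the unit ideal there. Clearing denominators and homogenising gives $cS^k \in \J$ for some $c \ge 1$ and $k \ge 0$.
\end{proof}

Enlarging the finite dimensional approximation replaces $I$ by a suspension $E^+ \wedge I$. This multiplies $J$ and $f$ by $e(E_{\C})$ and leaves $\J$ unchanged. A change of splitting of $T$ is a substitution $U \mapsto U + jS$. So the following definition is not affected by either choice. We regard the invariant metric on $Y$ as fixed from now on.

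\begin{definition}
The integers $c$ such that $cS^k \in \J$ for some $k$ form a non-zero ideal of $\Z$. Let $c(Y,\s)$ be its positive generator. Let $c(Y)$ be the least common multiple of the $c(Y,\s)$ over the finitely many spin$^c$-structures on $Y$.
\end{definition}

\section{Behaviour under cobordisms}\label{sec:cobord}

\subsection{Relative invariants}\label{sec:rel}

Let $W$ be a $4$-manifold with $b_1(W)=0$ and $\partial W = Y$, and let $\s$ be a spin$^c$-structure on $W$. Let $G \subseteq \T$ be a closed subgroup whose action extends over $W$, preserving $\s$ and the orientation of $H^+(W)$. When $G$ is trivial we allow $Y$ to be any rational homology sphere.

Extend the metric of $Y$ to a $G$-invariant metric on $W$ which is a product near the boundary. Composing the relative Bauer--Furuta map with the duality map of $Y$ gives an $S^1 \times G$-equivariant map
\[
h \colon A^+ \wedge I \to B^+,
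\]
where $A$ and $B$ are representations. This is constructed in \cite[\S\S 4.1, 4.2]{bh}. The construction is the same for $G = \T$, since only compactness of the group is used. It has the following properties.
\begin{itemize}
\item[(i)] $B^{S^1} \cong A^{S^1} \oplus V \oplus H^+(W)$. On $S^1$-fixed points, $h$ is an equivariant homotopy equivalence to $(A^{S^1} \oplus V)^+$ followed by the inclusion.
\item[(ii)] $A_{\C} - B_{\C}$ is the Atiyah--Patodi--Singer index of the Dirac operator of $(W,\s)$, plus a virtual representation which depends only on the data chosen on $Y$.
\end{itemize}
After a further suspension by $A$ we may assume that $A$ is orientable. Then so is $B$, by (i). Let $\tau_A, \tau_B$ be Thom classes and define the {\em relative invariant}
\[
\phi_G(W,\s) \in HSW_G^{b_+(W) - 2\delta(W,\s)}(\overline{Y},\s)
\]
by $h^*(\tau_B) = \tau_A \, \phi_G(W,\s)$. Here $\delta(W,\s) = (c_1(\s)^2 - \sigma(W))/8$, and the degree is computed in \cite[\S 4.3]{bh}. The overall sign will not matter. For the trivial group we write $\phi(W,\s)$. It is the image of $\phi_G(W,\s)$ under the forgetful map.

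Restricting $h^*(\tau_B)$ to the $S^1$-fixed points and using (i), we obtain
\begin{equation}\label{eq:euler}
e(A_{\C}) \, \iota^* \phi_G(W,\s) = \pm\, e(H^+(W)) \, e(B_{\C}) \, \tau.
\end{equation}

\begin{lemma}\label{lem:zero}
If $H^+(W)^G \neq 0$, then $\iota^*\phi_G(W,\s) = 0$.
\end{lemma}
\begin{proof}
A representation with a non-zero fixed vector has zero Euler class. The class $e(A_{\C})$ is a monic polynomial in $U$, so it is not a zero divisor in $H^*_G[U]$. Now apply (\ref{eq:euler}).
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
Let $X = W \cup_Y W'$ be a splitting and $\s$ a spin$^c$-structure on $X$. There is a homomorphism $\ell \colon HSW^*(\overline{Y},\s) \to \Z$ such that
\[
SW(X,\s) = \ell( \phi(W,\s) ).
\]
In particular, if $Y$ is an $L$-space then $SW(X,\s)=0$.
\end{proposition}
\begin{proof}
We may assume that the expected dimension is even and non-negative, since otherwise $SW(X,\s)=0$. The relative Bauer--Furuta map of $W'$ is an $S^1$-map $h' \colon (A')^+ \to (B')^+ \wedge I$. By the gluing theorem \cite{man2,kls}, the Bauer--Furuta invariant of $(X,\s)$ is represented by the composition
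\[
F \colon E^+ = A^+ \wedge (A')^+ \xrightarrow{\; h' \;} A^+ \wedge (B')^+ \wedge I \xrightarrow{\; h \;} (B \oplus B')^+,
\]
where $E = A \oplus A'$.

On $S^1$-fixed points, $F$ is a map of spheres whose dimensions differ by $b_+(X) \ge 2$. So it has a null-homotopy there, which is unique up to homotopy. This gives a factorisation of $F$ through $Q = E^+/(E^{S^1})^+$. Up to a degree shift, $\widetilde{H}^*_{S^1}(Q)$ is the cohomology of the projective space of $E_{\C}$. By \cite[\S 3]{bf}, the pullback to $Q$ of the Thom class of $B \oplus B'$ is $SW(X,\s)$ times a generator of the infinite cyclic group in that degree.

Since $b_+(W')>0$, the map $h'$ is already null-homotopic on $S^1$-fixed points. We may use this null-homotopy for $F$. The factorisation then takes the form
\[
Q \xrightarrow{\; q \;} A^+ \wedge (B')^+ \wedge I \xrightarrow{\; h \;} (B \oplus B')^+.
\]
For $x$ of the same degree as $\phi(W,\s)$, define $\ell(x)$ to be the coefficient of the generator in $q^*(\tau_A \tau_{B'} x)$. Set $\ell = 0$ in the other degrees. This proves the first statement.

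If $Y$ is an $L$-space, then $\iota^*$ is injective on $HSW^*(\overline{Y},\s)$, because its kernel is $U$-torsion. So $\phi(W,\s)=0$ by Lemma \ref{lem:zero}.
\end{proof}

\subsection{Divisibility}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $c = c(Y)$, and let $f$ be as in Section \ref{sec:ideal}. There exist $y \in \HH$ and $k \ge 0$ with
\[
\iota^*(y) = cS^k f \tau.
\]
By Proposition \ref{prop:free}, $\phi_G(W,\s)$ is the restriction of a class $x \in \HH$. Write $\iota^*(x) = g f \tau$ with $g \in \J$. By Lemma \ref{lem:zero} and Proposition \ref{prop:free}, $gf$ is divisible by $nS$. Since $f$ is monic, it is coprime to $nS$. Hence $g = nSg'$ for some $g' \in \Z[U,S]$. It follows that
\[
\iota^*( cS^k x ) = \iota^*( nS g' y ).
\]
By Proposition \ref{prop:inj}, $cS^k x = nSg'y$, and this lies in $n\HH$.

Now $\HH/n\HH$ is a free module over $(\Z/n\Z)[S]$, so $S$ acts injectively on it. Therefore $cx \in n\HH$. Restricting to the trivial group shows that $c\,\phi(W,\s)$ is divisible by $n$ in $HSW^*(\overline{Y},\s)$. The theorem follows from Proposition \ref{prop:glue}.
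\end{proof}

\section{Finite groups of diffeomorphisms}\label{sec:finite}

\subsection{Reduction to subgroups of the circle}

\begin{lemma}\label{lem:three}
Let $Y$ be a rational homology sphere which is not an $L$-space.
\begin{itemize}
\item[(1)] If $Y$ is not a Seifert manifold, then the finite subgroups of $\Diff(Y)$ have bounded order.
\item[(2)] Suppose $Y$ is a Seifert manifold with $r$ exceptional fibres, and let $G \subset \Diff(Y)$ be finite. After conjugating by an orientation preserving diffeomorphism, $G \cap \T$ has index at most $2 \cdot r!$ in $G$. If the orders of the exceptional fibres are distinct, the index is at most $2$.
\end{itemize}
\end{lemma}
\begin{proof}
By Kojima's theorem \cite{koj} and geometrisation, a closed oriented $3$-manifold with finite groups of diffeomorphisms of unbounded order has a circle action. If the action has a fixed point, then $Y$ is a connected sum of lens spaces \cite{orl}, hence an $L$-space. This proves (1).

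In (2), $Y$ is not spherical, since it is not an $L$-space. As $e(Y) \neq 0$, we have $r \ge 3$ and the geometry of $Y$ is $Nil$ or $\widetilde{SL}_2$. By Meeks--Scott \cite{ms}, $G$ preserves a geometric structure of this type. Such a structure determines a Seifert fibration, whose fibres are the orbits of an isometric circle action. The Seifert fibration of $Y$ is unique up to diffeomorphism \cite{orl}, and $Y$ has no orientation reversing diffeomorphism. So after conjugating we may assume that this circle is $\T$.

Isometries preserve the orientation, the fibration and the plane field orthogonal to the fibres. An isometry which induces the identity on $Y/\T$ is thus a gauge transformation preserving a connection, and so lies in $\T$. Hence $G/(G \cap \T)$ acts effectively on the sphere $Y/\T$, permuting cone points of equal order. A finite group acting effectively on $S^2$ and fixing three points has order at most $2$. This gives both bounds.
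\end{proof}

\subsection{Essential manifolds}

\begin{lemma}\label{lem:filling}
Let $W$ be a weak symplectic filling of a contact rational homology sphere, with $b_1(W)=0$ and $b_+(W)>0$. Then there is a splitting $X = W \cup_Y W'$ and a spin$^c$-structure $\s$ on $X$ with $SW(X,\s) = \pm 1$, such that $\s|_W$ is the canonical spin$^c$-structure of $W$.
\end{lemma}
\begin{proof}
As the boundary is a rational homology sphere, the filling can be deformed to a strong one \cite{oo}. By \cite{emm}, the boundary has a simply connected concave cap $W'$. The class of the symplectic form has positive square on a concave cap, so $b_+(W')>0$. Then $X = W \cup_Y W'$ is symplectic, with $b_1(X)=0$ and $b_+(X) \ge 2$. Its canonical spin$^c$-structure has Seiberg--Witten invariant $\pm 1$ by Taubes' theorem \cite{tau}.
\end{proof}

\subsection{The Hurwitz bound}

\begin{proof}[Proof of Theorem \ref{thm:hurwitz}]
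(1) Choose a splitting $X = W \cup_Y W'$ with $SW(X,\s) \neq 0$. By Proposition \ref{prop:glue}, $Y$ is not an $L$-space. Let $G \subset \Diff(W)$ be finite. An isometry of $W$ which fixes the boundary pointwise is the identity, so $G$ acts effectively on $Y$. By Lemma \ref{lem:three} (1) we may assume that $Y$ is a Seifert manifold. By hypothesis it is negative.

By Lemma \ref{lem:three} (2), we can identify $\partial W$ with $Y$ in such a way that a subgroup of index at most $2 \cdot r!$ acts on $Y$ through $\T$. By Minkowski's theorem, the finite groups of automorphisms of $H^2(W ; \Z)$ have bounded order. Also, only finitely many spin$^c$-structures on $W$ have the same first Chern class as $\s|_W$. Hence $G$ has a subgroup $G_0$, of index bounded in terms of $W$, which acts on $Y$ through $\T$, acts trivially on $H^2(W;\Z)$ and preserves $\s|_W$. By Theorem \ref{thm:div}, $|G_0|$ divides the non-zero integer $c(Y)SW(X,\s)$. This bounds $|G|$.

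(2) We use the filling considered by Lisca--Mati\'c \cite{lism}. Write $Y$ as the unit circle bundle of a holomorphic orbifold line bundle of positive degree over $Y/\T$. The disc bundle has a $\T$-invariant K\"ahler form $\omega$ whose moment map is constant on $Y$. Thus the kernel of $\omega|_Y$ is tangent to the fibres. Resolve the cyclic quotient singularities equivariantly, keeping $\omega$ unchanged near $Y$. This gives a symplectic plumbing $W$ with $b_1(W)=0$, $b_+(W)=1$ and an effective $\T$-action.

Since $Y$ is not an $L$-space, it has a positive contact structure transverse to the fibres \cite{ls}. The form $\omega$ is non-degenerate on the contact planes, so $W$ is a weak filling. By Lemma \ref{lem:filling}, $W$ is essential.

For the last statement, the two pieces have boundaries $Y$ and $\overline{Y}$, which are not $L$-spaces. By uniqueness of the Seifert fibration, they are not both positive Seifert manifolds.
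\end{proof}

\section{Computations and applications}\label{sec:caa}

\subsection{Symplectic fillings}\label{sec:fillings}

\begin{proof}[Proof of Corollary \ref{cor:fillings}]
By Lemma \ref{lem:filling}, $W$ is essential, so $Y$ is not an $L$-space. If $Y$ were a positive Seifert manifold, then both $Y$ and $\overline{Y}$ would be singularity links. Among rational homology spheres this happens only for lens spaces \cite{neu}. So Theorem \ref{thm:hurwitz} (1) applies.

A Milnor fibre is a Stein filling of the link, so it has $b_1=0$. It has $b_+ = 2p_g$, where $p_g$ is the geometric genus \cite{dur,ste}. This is positive when the singularity is not rational.
\end{proof}

\begin{example}\label{ex:top}
Let $M = M(a_1,a_2,a_3)$ be as in the introduction, and let $P$ be the negative definite star-shaped plumbing with the same boundary. The circle acts on $P$, fixing the central sphere. It also acts on $\mathbb{CP}^2$, fixing a line. Taking equivariant connected sums gives a circle action on
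\[
P \, \# \, b_+(M)\mathbb{CP}^2 \, \# \, l\, \overline{\mathbb{CP}}^2.
\]
For suitable $k,l \ge 1$, this manifold has the same odd indefinite intersection form as $M \# k \overline{\mathbb{CP}}^2$. Both are smooth and simply connected, and they have the same homology sphere as boundary, so they are homeomorphic \cite{fre}. Thus $M \# k \overline{\mathbb{CP}}^2$ has a locally linear circle action. It is also a symplectic filling, so by Corollary \ref{cor:fillings} only finitely many finite groups act on it smoothly and effectively.
\end{example}

\subsection{Brieskorn homology spheres}\label{sec:brie}

Let $Y = \Sigma(a_1,a_2,a_3)$ and $M = M(a_1,a_2,a_3)$, with $N$ and $\Gamma$ as in the introduction. Then $N \ge 1$. Grade the ring
\[
R = \C[x,y,z]/(x^{a_1}+y^{a_2}+z^{a_3})
\]
by giving $x,y,z$ the degrees $a_2a_3$, $a_3a_1$, $a_1a_2$. The degree of a monomial determines its three exponents modulo $a_1$, $a_2$, $a_3$ respectively. As $N < a_1a_2a_3$, it follows that for $0 \le k \le N$ the graded piece $R_k$ is one-dimensional if $k \in \Gamma$ and is zero otherwise. A monomial of degree $N$ would have exponents at least $a_1-1$, $a_2-1$, $a_3-1$, which is impossible. Hence
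\begin{equation}\label{eq:gap}
k + l \neq N \; \text{ for all } k,l \in \Gamma.
\end{equation}

\begin{proposition}\label{prop:brie}
For a suitable splitting of $T$ and choice of sign of $S$, the ideal $\J$ of $Y$ contains
\[
F_+ = \prod_{k \in \Gamma} (U + kS) \quad \text{and} \quad F_- = \prod_{k \in \Gamma} (U + (N-k)S).
\]
\end{proposition}
\begin{proof}
We first find the degree shift in the isomorphism $\HH \cong \J$. Let $m_0$ be such that elements of $\J$ of degree $i$ correspond to elements of $\HH$ of degree $m_0+i$. Since $\J$ contains a monic element and $cS^k$, it has full rank in all large degrees. So $\HH^m$ has rank $(m-m_0)/2+1$ for large even $m$. On the other hand, by Proposition \ref{prop:free} this rank is
\[
\sum_{i \le m} {\rm rk}\, HSW^i(\overline{Y}) = \frac{m + d(Y)}{2} + 1 + {\rm rk}\, HF_{red}(Y).
\]
We have ${\rm rk}\, HF_{red}(Y) = -\lambda(Y) - d(Y)/2$, and the Casson invariant satisfies $\lambda(Y) = \sigma(M)/8$; see \cite[\S 7.1]{bh} and \cite{fs}. Therefore
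\[
m_0 = \sigma(M)/4.
\]

Next let $P$ be a compact $\T$-invariant neighbourhood of the exceptional set in the minimal resolution of ${\rm Spec}(R)$, with $\partial P = Y$. The residue $2$-form $\omega$ has degree $-N$. Its divisor on the resolution is $-Z$, where $Z$ is effective and exceptional. Thus $\mathcal{O}(-Z)$ is the canonical bundle.

For non-zero $u \in R_k$, the form $u\omega$ extends holomorphically over the resolution if and only if it is square integrable near the singular point. By homogeneity this happens if and only if $k>N$. The first cohomology of the canonical bundle vanishes on the resolution, by the Grauert--Riemenschneider theorem. So $H^0(\mathcal{O}_Z) = \bigoplus_{k \le N} R_k$ and $p_g = |\Gamma|$. By Serre duality on $Z$, the space $H^1(\mathcal{O}_Z)$ is dual to $H^0(\mathcal{O}_Z)\,\omega$. As a virtual representation of $\T$, we get
\begin{equation}\label{eq:chi}
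\chi(\mathcal{O}_Z) = \sum_{k \in \Gamma} (t^k - t^{N-k}).
\end{equation}

Let $\s_0$ be the canonical spin$^c$-structure of $P$, with its natural $\T$-action, and let $\s_1 = \s_0 \otimes \mathcal{O}(-Z)$. These agree equivariantly away from the exceptional set, and we use their common action over $Y$ to split $T$. By excision, the difference of their Dirac indices may be computed on an equivariant projective completion of the resolution. There it equals $\chi(\mathcal{O}) - \chi(\mathcal{O}(-Z)) = \chi(\mathcal{O}_Z)$.

Let $g_0, g_1 \in \J$ correspond to $\phi_{\T}(P,\s_0)$ and $\phi_{\T}(P,\s_1)$. As $b_+(P)=0$, Equation (\ref{eq:euler}) shows that $g_0$ and $g_1$ are monic up to sign. Together with property (ii) of Section \ref{sec:rel} and (\ref{eq:chi}), it also shows that
\begin{equation}\label{eq:ratio}
g_1/g_0 = \pm F_+/F_-.
\end{equation}
Both relative invariants have degree $-(Z^2 + b_2(P))/4$. By Durfee's formula \cite{dur},
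\[
\sigma(M) = -8p_g - Z^2 - b_2(P),
\]
so this degree is $m_0 + 2p_g$. Thus $g_0$ and $g_1$ have the same degree as $F_+$ and $F_-$. By (\ref{eq:gap}), $F_+$ and $F_-$ are coprime. So (\ref{eq:ratio}) forces $g_1 = \pm F_+$ and $g_0 = \pm F_-$.
\end{proof}

\begin{example}
For $\Sigma(2,3,7)$ we have $N=1$ and $\Gamma = \{0\}$. Then $\J$ contains $U$ and $U+S$, so $c(\Sigma(2,3,7)) = 1$. In this case Theorem \ref{thm:div} says that $n$ itself divides $SW(X,\s)$.
\end{example}

\subsection{Milnor fibres}\label{sec:milnor}

\begin{proof}[Proof of Theorem \ref{thm:milnor}]
(1) By (\ref{eq:gap}), $\Delta \neq 0$. After setting $S=1$, the resultant of $F_+$ and $F_-$ is $\pm \Delta$. The resultant lies in the ideal generated by the two polynomials in $\Z[U]$. So $\Delta S^k \in \J$ for some $k$, by Proposition \ref{prop:brie}.

(2) The manifold $M$ is simply connected, and its canonical spin$^c$-structure is the unique one with $c_1=0$. So every diffeomorphism preserves it. By Lemma \ref{lem:filling}, it extends to a splitting with Seiberg--Witten invariant $\pm 1$.

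Let $G \subset \Diff(M)$ be finite. By Lemma \ref{lem:three} (2), we may assume that a cyclic subgroup $\langle g \rangle$ of index at most $2$ acts on $Y$ through $\T$. Let $m$ be the order of an eigenvalue of $g$ on $H^+(M) \otimes \C$. This is an eigenvalue of an integer matrix of size $\mu$, so $\varphi(m) \le \mu$. The element $g^{2m}$ preserves the orientation of $H^+(M)$ and fixes a non-zero vector in it. By Theorem \ref{thm:div} and (1), the order of $g^{2m}$ divides $\Delta$. Hence $|G| \le 4m\Delta$.

(3) The number $\mu$ is even and at least $12$. So we must exclude a diffeomorphism $g$ of prime order $p \ge \mu+1$. We claim that such a $g$ acts trivially on $H^2(M;\Z)$. Otherwise $p = \mu+1$, and the characteristic polynomial of $g$ is the $p$-th cyclotomic polynomial. The intersection form is unimodular, so the skew-symmetric form $\langle (g - g^{-1})u , v \rangle$ would have determinant $\pm p$. This is impossible, since the determinant of an integral skew-symmetric form is a square.

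As $p$ is odd, we may assume that $g$ acts on $Y$ through $\T$. Theorem \ref{thm:div} and (1) then show that $p$ divides $\Delta$. But every factor of $\Delta$ is at most $N$, and $N = \mu + 1 - a_1 - a_2 - a_3 < p$. This contradiction proves the inequality.

For sharpness, let $r \ge 7$ be coprime to $6$. The triple $(2,3,r)$ has $\mu - 1 = 2r-3$. For small $\epsilon \neq 0$, consider the surface
\[
x^2 + y^3 + z^r = \epsilon \, yz
\]
inside the unit ball. Its only singularity is an ordinary double point at the origin. By simultaneous resolution of rational double points \cite{bri}, its minimal resolution is diffeomorphic to $M(2,3,r)$. The maps
\[
(x,y,z) \mapsto (t^{3r}x , t^{2r}y , t^6 z), \qquad t^{2r-3}=1,
\]
preserve the surface and lift to an effective action of $\Z_{2r-3}$ on the resolution. Every prime $p \ge 11$ which is congruent to $7$ or $11$ modulo $12$ has the form $2r-3$ for such an $r$. By Dirichlet's theorem there are infinitely many of these.
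\end{proof}

It remains to verify Example \ref{ex:237}. Here $\mu = 12$, so $p \le 11$. The primes $2$, $3$ and $7$ are realised by rotating one coordinate, and $11$ is realised by the construction above. For $p=5$, consider the surface $x^2+y^3+z^7 = \epsilon z^2$. Its only singularity is a rational double point of type $A_2$, so its minimal resolution is diffeomorphic to $M(2,3,7)$. It is preserved by $(x,y,z) \mapsto (t^{21}x , t^{14}y , t^6z)$ whenever $t^{5}=1$.

\end{document}
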